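\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{asmp}{Assumption}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Exact Minimum-Seeking in Hybrid Systems:\\
Uniform Global Asymptotic Stabilization\\ under Unknown Control Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider hybrid control-affine plants whose control directions are unknown
and may switch or vanish, and whose only measured output is the value of a
control Lyapunov function $V$. Abdelgalil and Poveda posed the problem of making
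the target uniformly globally asymptotically stable (UGAS) in this setting, and
obtained semi-global practical stability. We solve the problem exactly, under
weaker hypotheses. A continuous, memoryless, time-periodic function of $V$ gives
robust UGAS with arbitrarily small overshoot. Its amplitude vanishes at the
target and need only exceed the amplitude that a fully informed controller
requires to keep $V$ from increasing. We then give one explicit hybrid
controller, depending only on the number of inputs, that achieves a uniform
global $\KL$ bound for every plant in the class. Two counterexamples show that
robustness and universality cannot be combined, and that an arbitrary weak
Lyapunov function is not a sufficient measurement. The proofs replace
Lie-bracket averaging by a harmonic-mean estimate for an oscillator whose clock
is driven by $V$.
\end{abstract}

\section{Introduction}

A controller that does not know the sign of its own gain has to discover it
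while the plant is running, and again whenever the sign changes. The classical
remedy for a constant sign is the Nussbaum gain \cite{Nuss}. For signs that
change, Scheinker and Krsti\'c \cite{SK13} applied extremum seeking to a control
Lyapunov function (CLF) $V$, so that the Lie-bracket average \cite{Durr} of the
closed loop is the plant under a gradient feedback. Abdelgalil and Poveda
\cite{AP} extended this method to hybrid plants, which brings stabilization on
manifolds within its reach. Their Problem~1 asks for an implementable feedback
that makes the target UGAS. Their main theorem gives semi-global practical
stability: the tuning depends on the set of initial states and on the tolerated
error, and the input has a constant amplitude that diverges as the tuning is
refined.

Stronger conclusions are known for differential equations. Dithers that vanish
at the minimum give asymptotic or exponential stability for suitably regular
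costs \cite{SD17,GZE}. Under global Lipschitz conditions, one can obtain uniform
global practical stability \cite{APinit}, and global exponential stability if
the averaged system has that property and the vector fields vanish at the origin
\cite{WGE}. Suttner \cite{Sut19} obtained global convergence for control-affine
differential equations by adapting the dither; this is the closest precedent for
our second theorem. Sliding-mode designs with a periodic switching function
\cite{DO92} give global exact tracking for single-input plants of relative
degree one whose control direction switches \cite{OPH}. The recent schemes
\cite{AORH,WTP} give practical convergence. To our knowledge, none of these
results yields UGAS for the plants of \cite{AP}, which jump, have no growth
bound, may lose control authority, and admit only a non-strict Lyapunov function.

The contributions of this paper are the following.

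\smallskip\noindent
1) We solve Problem~1 of \cite{AP} with a continuous, periodic, memoryless
feedback (Theorem~\ref{thm:static}). The closed loop is well posed, hence
robust. The overshoot is arbitrarily small, the condition on the amplitude is
sharp, and an exponential rate certified for the ideal feedback is recovered up
to an arbitrarily small loss. The result also covers every strict CLF with the
small control property.

\smallskip\noindent
2) We remove all tuning (Theorem~\ref{thm:univ}). One controller gives a uniform
global $\KL$ bound for every plant of \cite{AP}, with a bounded gain and an input
that tends to zero. The $\KL$ bound also holds for every strict CLF.

\smallskip\noindent
3) We disprove the two natural strengthenings of these results
(Theorem~\ref{thm:no}). No controller has both the robustness of the first and
the universality of the second. It is also not enough that $V$ be a non-strict
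Lyapunov function for some stabilizing state feedback.

\smallskip
Several ingredients come from earlier work. Placing the measured cost in the
phase of a bounded oscillation is the idea of \cite{SK14}. A periodic function
of ``output plus ramp'' is the mechanism of \cite{DO92}, and the cyclic search
over input directions appears in \cite{AORH}. Raising a gain when a performance
test fails goes back to \cite{FB,MD}. Our invariance condition is of
Jurdjevic--Quinn type \cite{JQ}. The main new tools are
Lemma~\ref{lem:harm}, which treats the averaging and sliding regimes in a single
inequality, and the test that keeps the adaptive gain bounded.

Section~\ref{sec:pre} fixes terminology, and Section~\ref{sec:main} states the
main results. Section~\ref{sec:man} applies them on manifolds.
Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl}
concludes.

\section{Preliminaries}\label{sec:pre}

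\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $|x|_\A$ for the distance from $x$
to $\A$. OSC and LB mean outer semicontinuous and locally bounded. A function
$\beta(R,s)\ge0$ is of class $\KL$ if it is nondecreasing in $R$, nonincreasing
in $s$, and tends to zero as $R\to0^+$ and as $s\to\infty$. The letter $c$
denotes positive constants that may change from line to line. The constant $c_0$
is fixed in Section~\ref{sec:static}.

\subsection{Hybrid Dynamical Systems}
We use the framework of \cite{GST}. A hybrid dynamical system (HDS) flows by
$\dot\xi\in F(\xi)$ on a set $C$ and jumps by $\xi^+\in G(\xi)$ on a set $D$. It
satisfies the \emph{basic conditions} if $C$ and $D$ are closed, $F$ and $G$ are
OSC and LB, $F$ has nonempty convex values on $C$, and $G$ has nonempty values on
$D$. Solutions are indexed by ordinary time $t$ and jump count $j$. A solution is
\emph{complete} if $t+j$ is unbounded on its domain, and \emph{discrete} if it
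only jumps. A \emph{segment} is the part of a solution between two hybrid times,
shifted to start at $(0,0)$. Its \emph{duration} is the ordinary time elapsed,
and integrals along it are taken in ordinary time.

As in \cite{AP}, a compact set $\mathcal B$ is UGAS if there is $\beta\in\KL$
such that every solution satisfies
$|\xi(t,j)|_{\mathcal B}\le\beta(|\xi(0,0)|_{\mathcal B},t+j)$ on its domain.

\begin{fact}[{\cite[Lemma 7.20]{GST}}]\label{fact}
Suppose that an HDS satisfies the basic conditions and has a compact UGAS set.
For every compact set of initial states and every $\epsilon>0$, the $\KL$ bound
holds up to an additive $\epsilon$ under all sufficiently small perturbations of
the state, the flow map and the jump map.
\end{fact}

\section{Exact Stabilization of Control-Affine HDS}\label{sec:main}

\subsection{Model}
The plant has state $\xi=(x,\theta)\in\R^{n_x}\times\Theta$, input $u\in\R^r$,
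and dynamics
\begin{equation}\label{eq:plant}
\begin{cases}
\xi\in C, & \dot x=f_0(\xi)+\sum_{i=1}^r f_i(\xi)u_i,\qquad
\dot\theta\in F_e(\theta),\\
\xi\in D, & \xi^+\in G(\xi).
\end{cases}
\end{equation}
The unmeasured state $\theta$ generates the control directions. The target is a
compact set $\A\subset\R^{n_x}$. The following assumption is in force throughout.

\begin{asmp}\label{as:reg}
The set $\Theta$ is compact, $f_0,\dots,f_r$ are locally Lipschitz on $C$, and
$G(D)\subset C\cup D$. With $u=0$, system \eqref{eq:plant} satisfies the basic
conditions and has no complete discrete solution.
\end{asmp}

The standing assumptions of \cite{AP} imply Assumption~\ref{as:reg}. There, the
class $\mathcal C^k$ includes local Lipschitz continuity of the $k$th derivative,
$\Theta$ is compact, and consecutive jumps are excluded.

\subsection{Weak CLFs for HDS with Unknown Control Directions}
Let $V:\R^{n_x}\to\R_{\ge0}$ have a locally Lipschitz gradient and satisfy
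$\alpha_1(|x|_\A)\le V(x)\le\alpha_2(|x|_\A)$ on $C\cup D$, with
$\alpha_1,\alpha_2\in\mathcal K_\infty$. The controller measures only $y=V(x)$.
Along flows,
\[
\dot V=d(\xi)+\langle b(\xi),u\rangle,\qquad
d:=\langle\nabla V,f_0\rangle,\qquad
b:=\big(\langle\nabla V,f_i\rangle\big)_{i=1}^r .
\]
In \cite{AP}, the plant is called \emph{strongly $\nabla V$-stabilizable} if $V$
does not increase at jumps and, for some constant $\gamma_0>0$, we have
$d\le\gamma_0|b|^2$ on $C$ and the ideal feedback $u=-\gamma_0b(\xi)$ makes
$\A\times\Theta$ UGAS.

We work with a weaker property. Fix a polytope $U=-U\subset\R^r$ with nonempty
interior and vertices $\pm u^1,\dots,\pm u^N$, for instance a box of actuator
limits. Define the norm $\|b\|:=\max_{u\in U}\langle b,u\rangle$.

\begin{definition}\label{def:clf}
The function $V$ is a \emph{weak CLF} if:
\begin{enumerate}
\item[(V1)] $V$ does not increase at jumps;
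\item[(V2)] $d\le\gamma(V)\|b\|^2$ on $C\cap\{V>0\}$, for some continuous
$\gamma:(0,\infty)\to(0,\infty)$;
\item[(V3)] there is no complete solution with $u=0$ along which $V$ is a
positive constant and $b=0$ for almost all $t$.
\end{enumerate}
\end{definition}

On $C\cap\{V>0\}$, let $\rho:=\max\{d,0\}/\|b\|$, with $\rho:=0$ where $b=0$.
Then $\rho(\xi)$ is the least $a\ge0$ for which some $u\in aU$ gives
$\dot V\le0$. The function $\rho$ is continuous, because
$\rho\le\gamma(V)\|b\|$. We say that $V$ has the \emph{small control property}
if $\rho\to0$ uniformly as $V\to0$.

\begin{lem}\label{lem:scope}
\emph{(a)} If the plant is strongly $\nabla V$-stabilizable, then $V$ is a weak
CLF with constant $\gamma$, and $\rho\le c\sqrt V$ on each sublevel set of $V$.

\emph{(b)} If \emph{(V1)} holds and $d<0$ at every point of $C\cap\{V>0\}$ where
$b=0$, then $V$ is a weak CLF.
\end{lem}

Part (b) is Artstein's condition \cite{Art}. It is necessary for $V$ to decrease
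strictly along flows under any feedback, even one that measures $x$ and $\theta$.

\subsection{Robust Stabilization by Memoryless Oscillatory Feedback}
\label{sec:static}
Let $w:\R\to U$ be the following continuous, piecewise linear function. For
$i=1,\dots,N$, it equals $u^i$ on $[\frac{i-1}{2N},\frac{2i-1}{4N}]$ and moves
linearly to $u^{i+1}$ on $[\frac{2i-1}{4N},\frac{i}{2N}]$, where
$u^{N+1}:=-u^1$. It is extended by $w(s+\frac12)=-w(s)$. Set
\[
B:=4N+1,\qquad c_0:=1/(32N^2).
\]
Given $\kappa>1$, define levels $v_i:=\kappa^i$ for $i\in\mathbb Z$. Given
frequencies $\omega_i\in\{B,B^2,\dots\}$, define
\[
W(y,s):=\frac{v_{i+1}-y}{v_{i+1}-v_i}\,w(\omega_is)
+\frac{y-v_i}{v_{i+1}-v_i}\,w(\omega_{i+1}s),\qquad y\in[v_i,v_{i+1}].
\]
The feedback is
\begin{equation}\label{eq:static}
u=a(y)\,W\big(y,\eta+\Lambda(y)\big)\ \text{ for }y>0,\qquad
u=0\ \text{ for }y=0 .
\end{equation}
Here $\eta\in\R/\mathbb Z\cong\mathbb S^1$ satisfies $\dot\eta=1$ and is unchanged
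at jumps, and $\Lambda$ is increasing. The clock $\eta+\Lambda(y)$ slows down
when $V$ decreases, so the input spends more time on the vertices that help.

\begin{thm}\label{thm:static}
Let $V$ be a weak CLF with the small control property, and let $\delta>0$. Let
$a:(0,\infty)\to(0,\infty)$ be any locally Lipschitz function such that
$a(v)\to0$ as $v\to0$ and
\begin{equation}\label{eq:amp}
a(V)>\rho\quad\text{on }C\cap\{V>0\}.
\end{equation}
There exist $\kappa$, $\Lambda$ and thresholds $\omega_i^*$ such that, whenever
$\omega_i\ge\omega_i^*$ for all $i$, the following hold.
\begin{enumerate}
\item[(i)] The law \eqref{eq:static} is continuous and takes values in $a(y)U$.
The closed loop satisfies the basic conditions.
\item[(ii)] The set $\A\times\Theta\times\mathbb S^1$ is UGAS, and
$V(x(t,j))\le(1+\delta)V(x(0,0))$ along all solutions.
\end{enumerate}
Suppose moreover that $d\le\gamma\|b\|^2-\alpha V$ on $C$, with constants
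$\gamma,\alpha>0$, and let $\alpha'\in(0,\alpha)$. Then the law can be chosen so
that $a(v)=O(\sqrt v)$ as $v\to0$ and
\begin{equation}\label{eq:exp}
V(x(t,j))\le(1+\delta)\,e^{-\alpha't}\,V(x(0,0)).
\end{equation}
\end{thm}

By Lemma~\ref{lem:scope}(a), Theorem~\ref{thm:static} applies to every plant
covered by the main theorem of \cite{AP}, with $a(v)=O(\sqrt v)$ near zero. It
therefore solves Problem~1 of that paper. Robustness follows from
Fact~\ref{fact}.

\begin{remark}
Condition \eqref{eq:amp} is sharp up to equality. Suppose that $a(V)<\rho$ at a
state from which the plant must flow. Near that state,
$\dot V\ge d-a\|b\|>0$ for every input in $a(V)U$. Hence not even a controller
that knows $x$ and $\theta$ can make the overshoot arbitrarily small.
\end{remark}

\subsection{A Universal Controller}
The parameters in \eqref{eq:static} depend on the plant, as the tuning does in
\cite{AP}. The next controller depends only on $r$; one may take
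$U=\{u:\sum_i|u_i|\le1\}$. Its states are a timer $\tau$, two integrators
$z\in\R^r$ and $\zeta\ge0$, a ceiling $\mu>0$, a margin $\varepsilon>0$, and an
integer gain $k\ge1$. Its output is
\begin{subequations}\label{eq:univ}
\begin{equation}
u=k\sqrt\mu\;w\!\left(\frac{k^5}{\varepsilon^3}
\Big(\tau+\frac y\mu\Big)\right).
\end{equation}
While $\tau\le1$ and $y\le\mu$, it flows with $\mu,\varepsilon,k$ constant and
\begin{equation}
\dot\tau=1,\qquad\dot z=u,\qquad\dot\zeta=|z|^2/k^3 .
\end{equation}
When $\tau=1$ or $y\ge\mu$, it jumps by
\begin{equation}
(\tau,z,\zeta)^+=0,\quad\varepsilon^+=\frac\varepsilon2,\quad
\mu^+=y+\frac\varepsilon2,\quad
k^+=\begin{cases}k+1,&y+\zeta\ge\mu,\\ k,&y+\zeta<\mu.\end{cases}
\end{equation}
\end{subequations}
A jump of the plant leaves the controller unchanged, and conversely. If both may
jump, either order is allowed. The controller starts from $(\tau,z,\zeta)=0$,
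$k=1$, $\varepsilon=\varepsilon_0$ and $\mu=y+\varepsilon_0$, where
$\varepsilon_0>0$ is arbitrary. The gain rises only if the ceiling is reached, or
if a nonzero mean input has not produced a matching decrease of $V$.

\begin{thm}\label{thm:univ}
Let $V$ be a weak CLF for \eqref{eq:plant}. There is $\beta\in\KL$ such that
every solution of \eqref{eq:plant}, \eqref{eq:univ}, initialized as above, has
the following properties, where $E_0:=V(x(0,0))+2\varepsilon_0$.
\begin{enumerate}
\item[(i)] $V(x(t,j))\le\mu(t,j)\le\min\{E_0,\beta(E_0,t+j)\}$.
\item[(ii)] On each bounded interval of ordinary time there are finitely many
jumps, and the states and the input are bounded.
\item[(iii)] If $\gamma$ is bounded near zero, then $k\le k^*$ and
$|u|\le c\sqrt\mu$, where $k^*$ and $c$ depend only on the plant, $V$, and an
upper bound on $E_0$. In particular, $u\to0$ along complete solutions.
\end{enumerate}
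All three items hold if the plant is strongly $\nabla V$-stabilizable.
\end{thm}

If $V(x(0,0))>0$, the choice $\varepsilon_0=\delta V(x(0,0))/2$ turns (i) into a
UGAS estimate for $x$ alone, with overshoot at most $1+\delta$. The controller
can jump at every point where it cannot flow, so it never blocks the continuation
of a solution.

\subsection{Limits of Model-Free Stabilization}
One would like a single robust controller that works whenever some state feedback
stabilizes the plant without increasing $V$. This fails for two independent
reasons. Below, a \emph{controller} is any deterministic causal rule that
produces a locally integrable $u$ from $y$.

\begin{thm}\label{thm:no}
\emph{(a)} Suppose that a controller admits $v,\bar u>0$ such that
$|u|\le\bar u$ as long as $y$ has remained in $[0,v]$. Then it fails to globally
stabilize some strongly $\nabla V$-stabilizable plant $\dot x=f(x)+u$, $x\in\R$,
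with $V=x^2$ and $f$ smooth and globally Lipschitz.

\emph{(b)} There are a plant and a function $V$ satisfying \emph{(V1)} and
\emph{(V2)} with the following two properties. A continuous feedback of
$(x,\theta)$ makes $\A\times\Theta$ UGAS with $V$ nonincreasing. No controller
measuring only $V$ achieves convergence to $\A$ for all initial states and all
evolutions of $\theta$.
\end{thm}

\begin{remark}
Part (a) applies to every continuous periodic memoryless law. It also applies to
every hybrid controller with a locally bounded output map whose closed loop with
the plant $\dot x=-x$, $V=x^2$, satisfies the basic conditions and has a compact
UGAS set. Indeed, small signals $y$ are then measurement errors along $x\equiv0$,
and Fact~\ref{fact} confines the controller state to a compact set. Thus the
dependence on the plant in Theorem~\ref{thm:static} is unavoidable, and the
controller of Theorem~\ref{thm:univ} cannot be made robust in the sense of
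Fact~\ref{fact}.
\end{remark}

\section{Synergistic Potential Functions on Manifolds}\label{sec:man}
Let $\mathcal M\subset\R^{n_p}$ be a closed embedded submanifold, and consider
\[
\dot p=\sum_{i=1}^r\theta_i\,g_i(p)\,u_i,
\]
where the $g_i$ are locally Lipschitz tangent fields that span $T_p\mathcal M$ at
every $p$. The gains $\theta_i$ are components of the state $\theta$ of an HDS on
a compact set. This HDS satisfies the basic conditions, jumps into its own state
set, and has no complete discrete solution.

Let $\{V_q\}_{q\in\mathcal Q}$ be finitely many nonnegative functions on
$\R^{n_p}$ with locally Lipschitz gradients. Suppose that their restrictions to
$\mathcal M$ are proper and vanish exactly at $p^\star$. Suppose also that the
family is \emph{synergistic} \cite{May}: for some $\Delta>0$, the gap
$V_q(p)-\min_{q'}V_{q'}(p)$ exceeds $\Delta$ at each critical point
$p\ne p^\star$ of $V_q|_{\mathcal M}$. As in \cite{AP}, the state $x=(p,q)$ flows
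with $q$ constant when the gap is at most $\Delta$, and $q$ jumps to a minimizing
index when the gap is at least $\Delta$. Put $V(x):=V_q(p)$, extended off
$q\in\mathcal Q$ by smooth cutoffs, and $\A:=\{p^\star\}\times\mathcal Q$.

\begin{cor}\label{cor:man}
Suppose that, along every complete solution $\theta$, each gain $\theta_i$ is
nonzero on a set of times of positive measure. Then $V$ is a weak CLF with
$\rho=0$ and constant $\gamma$. Hence Theorem~\ref{thm:static} gives UGAS for
every positive, locally Lipschitz amplitude with $a(0^+)=0$, however small, and
all items of Theorem~\ref{thm:univ} hold.
\end{cor}

The dwell-time and time-ratio automaton of \cite{AP} satisfies this hypothesis.
For synergistic families on $\mathbb S^1$, $\mathbb S^2$, $\mathrm{SO}(3)$ and
$\R\times\mathbb S^1$, practical stability is thus replaced by UGAS. The gains
need never be nonzero simultaneously.

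\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary Results}
In this subsection $K\subset C\cup D$ is compact, and $c$ depends only on $K$ and
the plant. On $K\cap C$, the functions $d$ and $b$ are Lipschitz and
$|\dot\xi|\le c(1+|u|)$. Let $L>0$ bound both $|\nabla V|$ and the Lipschitz
constant of $\nabla V$ within unit distance of $K$. Then
$0\le V(x-\nabla V(x)/L)\le V(x)-|\nabla V(x)|^2/(2L)$, and therefore
\begin{equation}\label{eq:sqrt}
|d|+\|b\|\le c\sqrt V\quad\text{on }K\cap C .
\end{equation}

\begin{lem}\label{lem:lim}
\emph{(a)} A segment in $K$ of duration $t$, with $|u|\le\bar u$, has at most
$c(1+\bar u)(1+t)$ jumps.

\emph{(b)} Let $\xi_\ell$ be segments in $K$ whose durations tend to infinity.
Suppose that their inputs $u_\ell$ are uniformly bounded and that
$\int_0^tu_\ell\to0$ for every $t$. Then a subsequence converges to a complete
solution $\xi$ with zero input, in the following sense. The jump times converge
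in $[0,\infty]$, and the arcs $\xi_\ell(\cdot,j)$, extended by constants, converge
locally uniformly to those of $\xi$. In particular, $\xi_\ell(t)\to\xi(t)$ for
almost all $t$.
\end{lem}

\begin{proof}
(a) We claim that there are $J$ and $l>0$ such that every segment in $K$ with $J$
jumps has $\int|\dot\xi|\ge l$. Otherwise, for each $\ell$ there is a segment with
$\ell$ jumps and $\int|\dot\xi|<1/\ell$. Along a diagonal subsequence, the state
just before the $j$th jump converges to some $\xi^j\in D$, and the state just
after it converges to $\xi^{j+1}$. Since $G$ is OSC, $\xi^{j+1}\in G(\xi^j)$. This
gives a complete discrete solution, which is excluded. The bound follows from the
claim and $\int|\dot\xi|\le c(1+\bar u)t$.

(b) By (a), the number of jumps on a bounded interval is bounded uniformly in
$\ell$. The arcs are uniformly Lipschitz, so the Arzel\`a--Ascoli theorem and a
diagonal argument give the convergence. The limit has unbounded ordinary time.
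It satisfies the state constraints and the jump relations because $C,D$ are
closed and $G$ is OSC. On its flow intervals, $f_i(\xi_\ell)\to f_i(\xi)$
boundedly and $u_\ell\to0$ weakly, so $\dot x=f_0(\xi)$. Finally,
$\dot\theta\in F_e(\theta)$, because uniform limits of solutions of an OSC, LB,
convex-valued inclusion are solutions \cite[Section 1.4]{AC}.
\end{proof}

An overline will denote the mean over one period in the variable $s$.

\begin{lem}\label{lem:avg}
Let $h:(K\cap C)\times\R\to\R$ be continuous and $T$-periodic in $s$, with
$\bar h=0$. Suppose that $|h|\le L$ and that $h$ is $L$-Lipschitz in $\xi$.
Consider a segment in $K$ of duration $t$ with $|u|\le\bar u$, and a function $s$
that is Lipschitz on each of its flow intervals. Then
\[
\Big|\int h(\xi,s)\,\dot s\Big|\le cLT(1+\bar u)(1+t).
\]
\end{lem}

\begin{proof}
The function $I(\xi,s):=\int_0^sh(\xi,s')\,ds'$ is bounded by $LT$ and is
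$LT$-Lipschitz in $\xi$. Hence
$|\frac{d}{dt}I(\xi,s)-h(\xi,s)\dot s|\le LT|\dot\xi|$ almost everywhere. Each
flow interval contributes at most $2LT+LT\int|\dot\xi|$. Sum these bounds using
Lemma~\ref{lem:lim}(a).
\end{proof}

A \emph{dither of period $T$} is a continuous map $\varpi:\R\to U$ such that
$\varpi(s+T/2)=-\varpi(s)$ and $\varpi$ equals each vertex of $U$ on a fraction at
least $c_0$ of every period. Given a dither, $\xi\in C$ and $a,\lambda>0$, define
\begin{equation}\label{eq:defs}
\begin{gathered}
P:=a\langle b,\varpi(s)\rangle,\qquad \nu:=1+\lambda(d+P),\qquad
\Psi:=\frac1{\max\{\nu,c_0/2\}},\\
\hat\nu:=1/\overline\Psi,\qquad h:=(\hat\nu\Psi-1)/\lambda .
\end{gathered}
\end{equation}
Then $\bar P=\bar h=0$. Since $P$ takes each of its extreme values $\pm a\|b\|$ on
a fraction at least $c_0$ of the period,
\begin{equation}\label{eq:var}
\overline{P^2}\ge2c_0a^2\|b\|^2 .
\end{equation}
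In closed loop, $d+P$ will be $\dot V$ and $\nu$ will be the speed of the clock.
The number $\hat\nu$ is the harmonic mean of the truncated speed.

\begin{lem}\label{lem:harm}
Let $0\le\rho'<a$ and $0<\Gamma\le c_0\lambda a(a-\rho')$. Suppose that
$d\le\rho'\|b\|$ and $d\le\frac\Gamma2\|b\|^2$. Then, for all $s$,
\[
d+P\le-Q-h\nu,
\]
where
\[
Q:=\min\Big\{\frac1{2\lambda},\ \Gamma\|b\|^2-d\Big\}
\ge\min\Big\{\frac1{2\lambda},\ \frac\Gamma4\|b\|^2+\frac{|d|}2\Big\}.
\]
\end{lem}

\begin{proof}
Since $\nu\Psi\le1$, we have $\nu\le\hat\nu-\lambda h\nu$. Hence
$d+P\le(\hat\nu-1)/\lambda-h\nu$, and it suffices to show that
$(\hat\nu-1)/\lambda\le-Q$. Put $\nu_0:=1+\lambda d$ and $\sigma:=\lambda a\|b\|$,
so that $\min_s\nu=\nu_0-\sigma$.

If $\nu_0-\sigma\le c_0/2$, then $\Psi=2/c_0$ on a fraction at least $c_0$ of the
period. Thus $\overline\Psi\ge2$ and $(\hat\nu-1)/\lambda\le-1/(2\lambda)$.

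Otherwise $\Psi=1/\nu$ and $0\le\sigma<\nu_0$. Pairing $s$ with $s+T/2$ and using
\eqref{eq:var} gives
\[
\overline\Psi=\overline{\Big(\frac{\nu_0}{\nu_0^2-\lambda^2P^2}\Big)}
\ge\frac1{\nu_0}\Big(1+\frac{2c_0\sigma^2}{\nu_0^2}\Big).
\]
As $1/(1+e)\le1-e/2$ for $e\in[0,1]$, it follows that
$\hat\nu\le\nu_0-c_0\sigma^2/\nu_0$. Moreover,
$\nu_0-1\le\rho'\sigma/a\le\rho'\nu_0/a$, so $1/\nu_0\ge(a-\rho')/a$. Therefore
\[
(\hat\nu-1)/\lambda\le d-c_0\lambda a(a-\rho')\|b\|^2\le d-\Gamma\|b\|^2 .
\]
The lower bound on $Q$ is immediate for $d\le0$, and follows from
$d\le\frac\Gamma2\|b\|^2$ for $d>0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:scope}}
(a) Property (V1) is assumed, and (V2) follows from the equivalence of norms. A
solution violating (V3) would be a complete solution of the ideal closed loop
that does not approach $\A$. Finally, $\rho\le\gamma\|b\|\le c\sqrt V$ by
\eqref{eq:sqrt}.

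(b) For $0<v<M$, the set $C\cap\{v\le V\le M\}\cap\{d\ge0\}$ is compact, and $b$
does not vanish on it. So $d/\|b\|^2$ is bounded there, which yields (V2). A
complete solution with $u=0$ and constant $V>0$ has unbounded ordinary time, by
Lemma~\ref{lem:lim}(a). If $b=0$ along it, then $\dot V=d<0$, a contradiction.
\qed

\subsection{Proof of Theorem \ref{thm:static}}
Choose $\kappa>1$ with $\kappa^3\le1+\delta$, and let
$K_i:=(C\cup D)\cap\{v_{i-1}\le V\le v_{i+1}\}$. The function $a(V)-\rho$ is
bounded away from zero on each $K_i\cap C$. Hence there is a locally Lipschitz
$\lambda:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:lambda}
c_0\lambda(V)a(V)\big(a(V)-\rho\big)\ge2\gamma(V)\quad\text{on }C\cap\{V>0\}.
\end{equation}
Put $\Lambda(y):=\int_1^y\lambda$. The frequencies are integers, $W$ takes values
in $U$, and $a(0^+)=0$. This proves (i).

\step{Step 1: an estimate on each band.}
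Fix $i$ and let $T:=1/\min\{\omega_{i-1},\omega_i,\omega_{i+1}\}$. We check that
$W(y,\cdot)$ is a dither of period $T$ for $y\in[v_{i-1},v_{i+1}]$. Each of the
three frequencies is an odd multiple of $1/T$, which gives antiperiodicity. Let
$\omega\le\omega'$ be the two frequencies in $W(y,\cdot)$. If they are equal, each
vertex is held on a fraction $1/(4N)$ of the period. Otherwise
$\omega'/\omega>4N$, so a plateau of $w(\omega s)$ contains at least
$\omega'/(8N\omega)$ disjoint periods of $w(\omega's)$. In each of these, both
signals equal the same vertex for a length $1/(4N\omega')$. The fraction is thus
at least $c_0$.

Use \eqref{eq:defs} with $\varpi=W(y,\cdot)$, $a=a(y)$ and $\lambda=\lambda(y)$.
Along flows, $s=\eta+\Lambda(y)$ satisfies $\dot s=\nu$, and $\dot V=d+P$. On
$K_i\cap C$, the functions $h$ and $a(y)W(y,s)$ are bounded and Lipschitz in
$\xi$, uniformly in $s$ and in the frequencies. Apply Lemma~\ref{lem:harm} with
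$\rho'=\rho(\xi)$ and $\Gamma=2\gamma(y)$, and then (V1) and Lemma~\ref{lem:avg}.
Every segment in $K_i$ of duration $t$ satisfies
\begin{equation}\label{eq:band}
V_{\rm end}-V_{\rm start}\le-\int Q+cT(1+t),\qquad
\Big|\int u\nu\Big|\le cT(1+t).
\end{equation}
Also $Q\ge(\|b\|^2+|d|)/c$ on $K_i\cap C$. The constants depend on $i$, but not
on the frequencies.

\step{Step 2: a definite decrease.}
We claim that there is an integer $\ell\ge1$ such that, whenever
$T\le\ell^{-2}$, $V$ drops by at least $1/\ell$ on every segment in $K_i$ of
duration $\ell$.

Otherwise, choose for each $\ell$ frequencies and a segment that violate this.
The error terms in \eqref{eq:band} tend to zero, uniformly over subsegments. It
follows that $\int Q\to0$. Applying \eqref{eq:band} before and after any given
point shows that $V-V_{\rm start}\to0$ uniformly. For each fixed $t$ we obtain
$\int_0^t(\|b\|+|d|)\to0$, and so $\int_0^t|\dot V|\to0$. Since
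$u=u\nu-\lambda u\dot V$, the second bound in \eqref{eq:band} gives
$\int_0^tu\to0$. Lemma~\ref{lem:lim}(b) now yields a complete solution with zero
input, along which $V\ge v_{i-1}$ is constant and $b=0$ almost everywhere. This
contradicts (V3).

\step{Step 3: choice of the frequencies.}
Let $\ell_i$ be the integer from Step 2. Require that $T\le\ell_i^{-2}$ and
$cT(1+\ell_i)<v_{i+1}-v_i$, with $c$ as in \eqref{eq:band}. Each frequency enters
these requirements for only three values of $i$, so they are ensured by finite
thresholds $\omega_i^*$. Split any segment in $K_i$ into pieces of duration
$\ell_i$ and a shorter remainder. By Step 2 and \eqref{eq:band}, $V$ rises along
the segment by less than $v_{i+1}-v_i$.

By (V1), $V$ can rise only continuously. A passage from $V\le v_i$ to
$V\ge v_{i+1}$ would therefore contain a segment in $K_i$ that goes from $v_i$ to
$v_{i+1}$. We conclude that
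\begin{equation}\label{eq:barrier}
\text{if }V\le v_i\text{ at some time, then }V<v_{i+1}\text{ at all later times.}
\end{equation}
In particular, $V(x(t,j))\le\kappa^2V(x(0,0))$, also when $V(x(0,0))=0$.

\step{Step 4: uniform attractivity.}
A solution with $V\le v_i$ remains in $K_i$ until $V<v_{i-1}$. By Step 2 and
Lemma~\ref{lem:lim}(a), the hybrid time that it can spend there is bounded by a
number depending only on $i$. Iterate this and use \eqref{eq:barrier}. For all
$R,v>0$, solutions with $V(x(0,0))\le R$ then satisfy $V\le v$ after a hybrid time
depending only on $R$ and $v$. Hence
\[
\tilde\beta(R,s):=\sup\{V(x(t,j)):V(x(0,0))\le R,\ t+j\ge s\},
\qquad\sup\emptyset:=0,
\]
is of class $\KL$. The bounds $\alpha_1,\alpha_2$ complete the proof of (ii).

\step{Step 5: the exponential rate.}
By \eqref{eq:sqrt}, we can choose $a$ so that $a(V)\ge2\rho$,
$a(v)^2\ge8\alpha\gamma v/c_0$, and $a(v)=O(\sqrt v)$ near zero. Take
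$\lambda:=4\gamma/(c_0a^2)$. Then \eqref{eq:lambda} holds and $Q\ge\alpha V$.
Take $\kappa$ so close to $1$ that $t^*:=(\ln\kappa)/\alpha'>(\kappa-1)/\alpha$.
By \eqref{eq:band}, a segment in $K_i$ of duration $t^*$ that starts with
$V\le v_i$ would end with
\[
V\le v_i-\alpha v_{i-1}t^*+cT(1+t^*)<v_{i-1},
\]
provided that the thresholds are large enough. No such segment exists, so $V$
descends one level within each time $t^*$. If $v_{i-1}<V(x(0,0))\le v_i$ and
$m=\lfloor t/t^*\rfloor$, then \eqref{eq:barrier} gives
$V(x(t,j))<v_{i-m+1}\le\kappa^3e^{-\alpha't}V(x(0,0))$. This proves
\eqref{eq:exp}. \qed

\subsection{Proof of Theorem \ref{thm:univ}}
The jumps of the controller divide a solution into \emph{stages}
$n=0,1,\dots$, each of duration at most one. Let $y_n$ be the value of $y$ at the
start of stage $n$. Let $k_n$, $\varepsilon_n=2^{-n}\varepsilon_0$ and
$\mu_n=y_n+\varepsilon_n$ be the parameters of that stage. By (V1) and the flow
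condition, $V\le\mu_n$ throughout it. With $E_n:=\mu_n+\varepsilon_n$, we have
\begin{equation}\label{eq:E}
E_{n+1}=y_{n+1}+\varepsilon_n,\qquad E_n-E_{n+1}=\mu_n-y_{n+1}\ge0 .
\end{equation}
A stage \emph{fails} if $k$ is raised at its end. A completed stage that does not
fail has duration one and ends with $\zeta<E_n-E_{n+1}$.

Fix $M>0$ and consider solutions with $E_0\le M$. They remain in the compact set
$K=(C\cup D)\cap\{V\le M\}$. Constants $c$ now depend on $M$, but not on
$k,\mu,\varepsilon$. Within a stage, \eqref{eq:defs} applies with
\[
a=k\sqrt\mu,\quad\lambda=1/\mu,\quad T=\varepsilon^3/k^5,\quad
\varpi(s)=w(s/T),\quad s=\tau+y/\mu .
\]
Again $\dot s=\nu$. Note also that $\varepsilon\le\mu\le M$ and $1+|u|\le ck$.

\step{Step 1: a large gain passes the test.}
We show that for each $\bar\gamma>0$ there is an integer $k^*=k^*(M,\bar\gamma)$
such that every stage with $k\ge k^*$ has two properties.
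\begin{enumerate}
\item[(A)] On any segment of the stage whose flows satisfy
$d\le\bar\gamma\|b\|^2$, $V$ rises by at most $\varepsilon/2$.
\item[(B)] If all flows of the stage satisfy this inequality, the stage does not
fail.
\end{enumerate}
On such flows, \eqref{eq:sqrt} gives $d\le c\bar\gamma\sqrt\mu\,\|b\|$. For large
$k$, Lemma~\ref{lem:harm} therefore applies with $\rho'=a/2$ and
$\Gamma=c_0k^2/2\ge2\bar\gamma$.

On $K\cap C$, both $|\nu|$ and the Lipschitz constant of $\nu$ in $\xi$ are at
most $R:=ck/\mu$, and we may assume $R\ge1$. Then $1/R\le\Psi\le2/c_0$, the
Lipschitz constant of $\Psi$ is at most $cR$, and that of $\hat\nu$ is at most
$cR^3$. Thus Lemma~\ref{lem:avg} applies to $h$ with $L=c\mu R^3$. Its error is at
most $c\,(k^3/\mu^2)(\varepsilon^3/k^5)\,k\le c\varepsilon/k$. Hence
\begin{equation}\label{eq:stage}
V_{\rm end}-V_{\rm start}\le-\int Q+c\varepsilon/k ,
\end{equation}
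which gives (A).

For (B), put $\sigma:=\lambda a\|b\|$ and $m:=\min\{1,\lambda|d|+\sigma\}$. The
lower bound in Lemma~\ref{lem:harm} reads
$\lambda Q\ge\min\{\frac12,\frac{c_0}8\sigma^2+\frac12\lambda|d|\}$, so
\[
m^2\le\min\{1,\,2\lambda|d|+2\sigma^2\}\le16\lambda Q/c_0 .
\]
Write
\[
\varpi=(1-m)\varpi\nu+\big(1-(1-m)\nu\big)\varpi .
\]
The function $(1-m)\varpi$ has zero mean in $s$ and satisfies the bounds of
Lemma~\ref{lem:avg} with $L=ck/\mu$. So the integral of the first term over any
part of the stage is at most $c\varepsilon^2$ in norm. The second term is at most
$cm$ in norm, because $|\nu-1|\le m$ wherever $m<1$. Since $\dot z=a\varpi$, the
Cauchy--Schwarz inequality gives, throughout the stage,
\[
|z|^2\le ck^2\mu\Big(\varepsilon^4+\int m^2\Big)
\le ck^2\Big(\varepsilon+\int Q\Big),
\]
with the integrals taken over the whole stage. Thus
$\zeta\le(c/k)(\varepsilon+\int Q)$. Together with \eqref{eq:stage}, this shows
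that at the end of the stage
\[
y+\zeta\le y_n-(1-c/k)\int Q+c\varepsilon/k<y_n+\varepsilon=\mu
\]
when $k$ is large. This proves (B).

\step{Step 2: the gain is bounded above any given level.}
Fix $v\in(0,M)$. Let $\bar\gamma:=\max_{[v,M]}\gamma$ and
$k^*:=k^*(M,\bar\gamma)$. Suppose that stage $n$ fails with $k_n\ge k^*$. By (B),
$V<v$ at some time in that stage. If $y_{n+1}>v$, the stage has a final segment
that starts with $V=v$ and stays in $\{V\ge v\}$. By (A), we have
$y_{n+1}\le v+\varepsilon_n/2$ in either case, and so
$E_{n+1}\le v+\frac32\varepsilon_n$.

Choose $n_0$ with $\frac32\,2^{-n_0}M\le v$. For $n\ge n_0$, a failure with
$k_n\ge k^*$ forces $E_{n+1}\le2v$. Since $k_n\le n+1$ and $E_n$ is nonincreasing,
\begin{equation}\label{eq:kbar}
E_n>2v\quad\Longrightarrow\quad k_n\le\bar k:=\max\{k^*,n_0+1\}.
\end{equation}

\step{Step 3: the number of stages above a given level is bounded.}
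We claim that there is $n_1=n_1(M,v)$ such that $E_n\le2v$ for all stages
$n\ge n_1$ of all the solutions considered. This step must also handle gains
that are too small for Step 1 and yet pass the test.

Suppose that the claim is false, and let $\ell$ be a positive integer. Some
solution then has arbitrarily many stages with $E_n>2v$. Group its stages of index
at least $\ell$ into blocks of $\ell$ consecutive stages. By \eqref{eq:kbar}, at
most $\bar k$ blocks contain a failure. By \eqref{eq:E}, $E_n$ drops by more than
$1/\ell$ over at most $M\ell$ blocks. Select a block with neither property. It is
a segment of the plant of duration $\ell$.

Along a subsequence in $\ell$, the gain $k$ is the same on all selected blocks.
We may also assume that $\mu_n$ and $y_n$ converge, uniformly over the block, to
some $\mu_\infty\ge2v$. The parameters $a$ and $\lambda$ then converge to positive
limits, and $T\to0$. Each stage of the block ends with $\zeta<1/\ell$. Since $z$
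is uniformly Lipschitz, $z\to0$ uniformly, and so $\int_0^tu\to0$ for every $t$.
Lemma~\ref{lem:lim}(b) gives a complete limit solution with zero input. On it,
$V=\mu_\infty$ initially and, for every integer $t$, at some hybrid time $(t,j)$.

Consider the stage that occupies a fixed unit interval of the block.
Lemma~\ref{lem:avg}, applied to $P$, gives
\[
\int(1+\lambda d)\langle b,u\rangle+\lambda\int P^2=\int P\nu\to0 .
\]
The first integral tends to zero, because $u\to0$ weakly and $(1+\lambda d)b$
converges boundedly almost everywhere. Hence $\int P^2\to0$. Next apply
Lemma~\ref{lem:avg} to $(1+\lambda d)(P^2-\overline{P^2})$. Since
$\nu=1+\lambda d+\lambda P$, all factors are bounded, and $P\to0$ in $L^2$, we
obtain
\[
\int(1+\lambda d)^2\,\overline{P^2}\to0 .
\]
By \eqref{eq:var}, the limit solution satisfies $(1+d/\mu_\infty)\,b=0$ almost
everywhere.

Where $d>0$, this identity gives $b=0$, which contradicts (V2) and
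\eqref{eq:sqrt}. Thus $\dot V=d\le0$ almost everywhere, and $V$ is nonincreasing
along the limit solution. Since $V$ equals $\mu_\infty$ initially and at
arbitrarily late times, it is constant. Then $d=0$, and the identity gives $b=0$,
almost everywhere. This contradicts (V3) and proves the claim.

\step{Step 4: conclusion.}
There are at most $n_1$ stages with $E_n>2v$. Each has duration at most one and,
by \eqref{eq:kbar}, a uniformly bounded input. By Lemma~\ref{lem:lim}(a), their
total hybrid length is bounded in terms of $M$ and $v$. Let $\beta(R,s)$ be the
supremum of $(\mu+\varepsilon)(t,j)$ over all solutions with $E_0\le R$ and all
$t+j\ge s$. Then $\beta(R,s)\le R$ by \eqref{eq:E}, and $\beta(R,s)\to0$ as
$s\to\infty$. This proves (i).

Suppose that infinitely many stages occur in bounded ordinary time. All but
finitely many have duration less than one, so they end with
$y_{n+1}=\mu_n=y_n+\varepsilon_n$. Then $y_n$ is eventually increasing, which
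contradicts $E_n\to0$. So a bounded interval meets finitely many stages. Each has
bounded states, a bounded input, and finitely many jumps of the plant. This
proves (ii).

If $\gamma$ is bounded near zero, take $\bar\gamma:=\sup_{(0,M]}\gamma$. By (V2)
and \eqref{eq:sqrt}, $d\le\bar\gamma\|b\|^2$ on all of $K\cap C$. By (B), $k$
never exceeds $k^*(M,\bar\gamma)$, and (iii) follows. The last assertion follows
from Lemma~\ref{lem:scope}(a). \qed

\subsection{Proof of Theorem \ref{thm:no}}
(a) Choose a smooth, globally Lipschitz $f$ with $f(0)=0$,
$f(\sqrt v/2)>\bar u$ and $f(\sqrt v)<-\bar u$. Let $L$ be its Lipschitz constant.
For $\gamma_0>L/2$, the ideal feedback $u=-2\gamma_0x$ makes $V=x^2$ decay
exponentially, so the plant is strongly $\nabla V$-stabilizable. Start in the
interval $(\sqrt v/2,\sqrt v)$. While $x$ stays there, $y\le v$ and hence
$|u|\le\bar u$. The velocity therefore points inward near both endpoints, and $x$
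never leaves the interval.

(b) Let $x\in\R\times[-1,1]\times[0,1]$ and $\theta\in\{-1,1\}$, with flows
\[
\dot x_1=0,\qquad\dot x_2=\theta(1-x_2^2)u,\qquad\dot x_3=1,\qquad\dot\theta=0 .
\]
When $x_3=1$, let the state jump by
\[
x_1^+=\big(1-\tfrac12\max\{x_2,0\}\big)x_1,\qquad x_2^+=x_3^+=0,\qquad
\theta^+\in\{-1,1\}.
\]
Take $\A=\{0\}\times[-1,1]\times[0,1]$ and $V=x_1^2$. Assumption~\ref{as:reg},
(V1) and (V2) hold, with $d=b=0$, and $V$ is nonincreasing for every input. Under
$u=\theta V$, every jump after the first occurs at $x_2=\tanh V$ and multiplies
$x_1$ by $1-\frac12\tanh V$. Hence $\A\times\Theta$ is UGAS.

Now let $u^*$ be the response of a controller to $y\equiv1$. Start from
$x=(1,0,0)$, and choose $\theta$ on each interval $[n,n+1]$ so that
$\theta\int_n^{n+1}u^*\le0$. By induction on $n$, each jump occurs at
$x_2=\tanh(\theta\int_n^{n+1}u^*)\le0$, and $y\equiv1$ for as long as $u^*$ is
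defined. So $x$ does not converge to $\A$. \qed

\subsection{Proof of Corollary \ref{cor:man}}
After a jump of $q$ the gap is zero, so $q$ cannot jump again without flow. Thus
there is no complete discrete solution, and Assumption~\ref{as:reg} holds. We have
$d=0$, which gives (V2) with constant $\gamma$ and $\rho=0$. A jump of $q$ lowers
$V$ by at least $\Delta$, and a jump of $\theta$ leaves $V$ unchanged. This gives
(V1).

Along a solution violating (V3), both $p\neq p^\star$ and $q$ are constant, and
the $\theta$-component is complete. Each $\theta_i$ is nonzero at some flow time
at which $b=0$. Hence $\langle\nabla V_q(p),g_i(p)\rangle=0$ for all $i$, so $p$
is a critical point of $V_q|_{\mathcal M}$. The gap then exceeds $\Delta$ and flow
is impossible, a contradiction. \qed

\section{Conclusions}\label{sec:concl}
For the hybrid plants considered here, measuring a weak CLF is enough for uniform
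global asymptotic stabilization under unknown control directions. One can have
either a robust memoryless law fitted to the plant or a single controller for all
plants, but not both properties at once. The results are qualitative in two
respects. The frequency thresholds in Theorem~\ref{thm:static} rely on a
compactness argument. The controller of Theorem~\ref{thm:univ} uses frequencies
that grow geometrically from stage to stage, and we prove no convergence rate for
it. Finding the smallest frequencies that suffice remains open.

\end{document}
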